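\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exclusive $pp\to pp\pi^+\pi^-$ reaction:\\
pion-proton rescattering from one loop to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate pion-proton rescattering in the Regge model of the exclusive
$\pi^+\pi^-$ continuum without putting the intermediate pions on their mass
shell. In the on-shell approximation this effect was found to lower the cross
section by up to a factor of two. We show that the term responsible is
cancelled exactly by the singularities of the off-shell form factor in the
same diagrams. For a pomeron of any intercept with a $t$-independent phase,
and for any analytic form factor which falls at large virtuality, the complete
one-loop amplitude is $90^\circ$ out of phase with the Born amplitude. The
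cross section then has no first-order pion-proton correction, also in the
presence of proton-proton absorption. For the monopole form factor and
absorptive, energy-independent profiles of arbitrary shape we sum all
rescatterings on both protons in closed form and establish the convergence of
the series. The correlation of the two pions in rapidity survives to all
orders. In the limit of broad profiles, with parameters appropriate to the LHC
and typical pion momenta, rescattering multiplies the cross section by
$0.98$--$1.04$, where the on-shell approximation gives $0.52$.
\end{abstract}

\maketitle

\section{Introduction}

The two-pion continuum produced by double pomeron exchange is the background
to resonance searches in the $pp\to pp\pi^+\pi^-$ reaction. It has also become
a test of absorption. The CMS and TOTEM collaborations have measured it with
both protons tagged, have found a minimum in the distribution of the azimuthal
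angle between the protons, and have used the data to fix pomeron and form
factor parameters \cite{CMS24}.

The standard description goes back to Pumplin and Henyey \cite{PH76}. In the
form given by Lebiedowicz and Szczurek \cite{LS10}, two elastic $\pi N$
amplitudes are joined by a pion propagator with an off-shell form factor.
Ref.~\cite{LS10} predicted cross sections up to LHC energies, and a
distribution in the pion rapidities concentrated along the diagonal, so that
both pions tend to go into the same hemisphere. That calculation was done in
the Born approximation. There are three kinds of rescattering corrections to
it:

$\bullet$ (a) between the two protons,

$\bullet$ (b) between a pion and a proton,

$\bullet$ (c) between the two pions.

Correction (a) is now included routinely \cite{LPS11,HKR14}. On correction (b)
there is no agreement. Lebiedowicz and Szczurek \cite{LS15} evaluated it at
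first order and found that it lowers the cross section by about a factor of
two. Ryutin \cite{Ryutin} attached elastic $\pi p$ $S$-matrices to the
outgoing particles and found a suppression of $10$--$20\%$. Both calculations
keep the rescattering pion on its mass shell. Harland-Lang, Khoze and Ryskin
\cite{HKR14}, following Ref.~\cite{HKRS12}, omit the effect on the grounds
that a newly produced meson is small.

In the present paper we settle this question within the model. We evaluate the
diagrams of Ref.~\cite{LS15} with the full integration over the pion
virtuality, and find that their absorptive part vanishes. We then sum the
diagrams with any number of $\pi p$ collisions.

Several of our tools come from other problems. That an on-shell rescattering
term can be cancelled by off-shell singularities is known from the fate of the
Amati-Fubini-Stanghellini cut \cite{AFS,Mandelstam}. This argument was applied
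to correction (c) in Ref.~\cite{HKR14}. Our case differs in that the diagram
does not vanish: it loses only the part in phase with the Born term, and it
does so because the pomeron has even signature. The series which we sum is a
Watson series \cite{Watson}. Its analogue for lepton pair production by two
ions was studied in Refs.~\cite{BGMP,QEDWatson}. There the retarded propagator
is known exactly, while the Feynman propagator, which is the one needed for an
exclusive process, is much harder \cite{BGMP}. We treat the Feynman problem by
expanding in eigenmodes of longitudinal boosts, as is done for fields in
accelerated frames \cite{Unruh}.

\section{The $\pi N$ elastic amplitude}

We write the crossing-even $\pi p$ amplitude as
\begin{equation}
M(s,t)=2\mathrm{i}s\,\tilde\Gamma(s,\bm q),\qquad
\tilde\Gamma(s,\bm q)=\int d^2x\,e^{-\mathrm{i}\bm q\cdot\bm x}\,\Gamma(s,\bm x),
\qquad t=-\bm q^2 .
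\end{equation}
Here $s$ stands for the crossing variable $(s-u)/2$, which at high energy is
the squared energy of the subsystem. The amplitude is analytic for
$\mathrm{Im}\,s>0$ and grows more slowly than $|s|^2$. Crossing symmetry reads
$M(-s^*,t)=M(s,t)^*$, and therefore
\begin{equation}
\tilde\Gamma(\mathrm{i}w,\bm q)\ \text{ is real for }w>0 .
\label{real}
\end{equation}
For the pomeron or the $f_2$ reggeon
\begin{equation}
\tilde\Gamma(s,\bm q)=\beta(t)\left(\frac{-\mathrm{i}s}{s_0}\right)^{\alpha(t)-1},
\qquad \alpha(t)=1+\Delta+\alpha' t ,
\label{regge}
\end{equation}
with real $\beta$. In Ref.~\cite{LS10} the small phase of this expression was
dropped for the pomeron. We keep it.

Each off-shell pion leg carries a form factor $F(p^2)$ with $F(m_\pi^2)=1$.
An internal pion line is thus described by
\begin{equation}
D(p^2)=\frac{F^2(p^2)}{p^2-m_\pi^2},
\end{equation}
taken at $p^2+\mathrm{i}0$. We assume that

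$\bullet$ $F$ is analytic except on the real axis above $m_\pi^2$, and is real
for $p^2\le m_\pi^2$,

$\bullet$ $F$ is bounded as $|p^2|\to\infty$, and is $O(1/|p^2|)$ for
$\mathrm{Re}\,p^2\le0$.

The monopole, dipole and Orear forms used in Refs.~\cite{LS10,HKR14,CMS24}
have these properties.\footnote{The exponential form grows without bound at
timelike momenta and cannot be used inside a loop. For $p^2\le m_\pi^2$ it is
the uniform limit of $[1-(p^2-m_\pi^2)/(n\Lambda^2)]^{-n}$, and each of these
functions satisfies our assumptions.}

Explicit formulae will be given for the monopole,
$F=(\Lambda^2-m_\pi^2)/(\Lambda^2-p^2)$. For a line with transverse momentum
$\bm\kappa$ we put
\begin{equation}
h=m_\pi^2+\kappa^2,\quad H=\Lambda^2+\kappa^2,\quad r=h/H,\quad
L=\ln(H/h),\quad \epsilon=1-r ,
\end{equation}
and define, for any function $f$,
\begin{equation}
\mathcal D f=f(h)-f(H)+(H-h)f'(H)=\int_h^H d\xi\,(\xi-h)f''(\xi).
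\label{Dop}
\end{equation}
The decomposition into partial fractions is then
\begin{equation}
D(x-\kappa^2)=\frac{(H-h)^2}{(x-h)(x-H)^2}=\mathcal D\,\frac{1}{x-\xi},
\label{partial}
\end{equation}
where $\mathcal D$ acts on $\xi$.

\section{Central double diffractive contribution}

We consider $p_a+p_b\to p_1+p_2+p_3+p_4$, where $3$ is the $\pi^+$ and $4$ is
the $\pi^-$. With $p^\pm=E\pm p_z$ we have $s=p_a^+p_b^-$,
$s_{1k}=p_a^+p_k^-$ and $s_{2k}=p_b^-p_k^+$ for $k=3,4$. All these invariants
are large, and we work to leading power in them.

The protons are treated in the usual eikonal approximation. The sum over the
orderings of the collisions along the line of proton $a$ turns its propagators
into $\delta$ functions, as in
\begin{equation}
\frac1{p_a^+q^-+\mathrm{i}0}+\frac1{-p_a^+q^-+\mathrm{i}0}
=-\frac{2\pi\mathrm{i}}{p_a^+}\,\delta(q^-).
\label{eik}
\end{equation}
The protons then act as sources at fixed transverse positions, which we take
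to be $\bm b$ for $a$ and $0$ for $b$. The amplitude is
\begin{equation}
\mathcal M=-2\mathrm{i}s\int d^2b\;e^{-\mathrm{i}\bm p_{1t}\cdot\bm b}\,
S(b)\,A(\bm b).
\label{full}
\end{equation}
Here $S(b)$ is the elastic $pp$ $S$-matrix, which accounts for correction (a)
and includes closed pion loops. The factor $A$ is the amplitude for the two
sources to create the pair.

A collision $p\to p'$ of a pion with proton $a$ gives the factor
\begin{equation}
-4\pi|p^-|\,\delta(p'^--p^-)\,
\tilde\Gamma(p_a^+|p^-|,\bm p_t'-\bm p_t)\,
e^{-\mathrm{i}(\bm p_t'-\bm p_t)\cdot\bm b}.
\label{vertex}
\end{equation}
For states normalized to $2p^-(2\pi)^3\delta(p'^--p^-)\delta^2(\bm p_t'-\bm p_t)$
this corresponds to the $\pi p$ $S$-matrix $1-\Gamma$. The modulus $|p^-|$
expresses the equality of the $\pi^+p$ and $\pi^-p$ amplitudes. For proton $b$
the plus and minus components are interchanged and the phase is absent. An
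internal line gives $\mathrm{i}D$, with the measure
$dp^+dp^-d^2p_t/[2(2\pi)^4]$. Since $\Gamma$ is the complete elastic
amplitude, two successive collisions on the pion line must involve different
protons.

We denote by $\Gamma_1$ and $\Gamma_2$ the operators of multiplication by
$\Gamma(\bm x-\bm b)$ and $\Gamma(\bm x)$, at the appropriate energies. In
each vertex we write $|p|\,dp=p^2\,dp/|p|$ and share $p^2$ between the
adjacent lines. Each line also takes one factor $4\pi$, and one such factor is
left over. This gives
\begin{align}
A&=4\pi\,\langle p_3|\,\Gamma_1g\Gamma_2+\Gamma_2g\Gamma_1
-\Gamma_1g\Gamma_2g\Gamma_1-\Gamma_2g\Gamma_1g\Gamma_2+\dots|-p_4\rangle ,
\label{series}\\
g&=\frac{\mathrm{i}}{2\pi}\,|p^+p^-|\,D(p^+p^--\kappa^2),\qquad
\bm\kappa=-\mathrm{i}\nabla_x .
\label{g}
\end{align}
In each $g$, $p^-$ is the component conserved by the neighbouring $\Gamma_1$,
and $p^+$ the one conserved by the neighbouring $\Gamma_2$. At an inner vertex
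this component is integrated over the real axis with the measure $dp/|p|$. At
the two ends it is fixed by $p_3$ and $-p_4$.

We call the successive terms $A_{12}$, $A_{21}$, $A_{121}$, $A_{212}$, and so
on. The first is
\begin{equation}
A_{12}=2\mathrm{i}\,p_3^-p_4^+\!\int\!\frac{d^2\kappa}{(2\pi)^2}\,
\tilde\Gamma(s_{13},\bm p_{3t}-\bm\kappa)\,D(-p_3^-p_4^+-\kappa^2)\,
\tilde\Gamma(s_{24},\bm\kappa+\bm p_{4t})\,
e^{-\mathrm{i}(\bm p_{3t}-\bm\kappa)\cdot\bm b}.
\label{born}
\end{equation}
For $S=1$, Eq.~(\ref{full}) turns it into $-M(s_{13},t_1)\,D\,M(s_{24},t_2)$.
Thus $A_{12}+A_{21}$ is the Born amplitude of Ref.~\cite{LS10}, up to an
overall sign. The four rescattering diagrams of Ref.~\cite{LS15} combine in
pairs, by Eq.~(\ref{eik}), into $A_{121}$ and $A_{212}$.

\section{Pion-proton rescattering}

\subsection{One loop}

It is enough to consider $A_{121}$. Eq.~(\ref{series}) gives
\begin{equation}
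A_{121}=\frac1\pi\int\frac{d^2\kappa\,d^2\kappa'}{(2\pi)^4}\,
\tilde\Gamma(s_{13},\bm p_{3t}-\bm\kappa)\;N\;
\tilde\Gamma(s_{14},\bm\kappa'+\bm p_{4t})\,
e^{-\mathrm{i}(\bm p_{3t}+\bm p_{4t}-\bm q)\cdot\bm b},
\label{A121}
\end{equation}
where $\bm q=\bm\kappa-\bm\kappa'$. The factor $N$ is the integral over the
plus momentum $k$ of the inner lines. With the two signs of $k$ combined,
\begin{align}
N&=p_3^-p_4^-\int_0^\infty dk\,k\,\tilde\Gamma(p_b^-k,\bm q)\,
\big[W(k+\mathrm{i}0)+W(-k-\mathrm{i}0)\big],
\label{N}\\
W(k)&=D(p_3^-k-\kappa^2)\,D(-p_4^-k-\kappa'^2).
\end{align}

Let us first recover the on-shell approximation, taking $\tilde\Gamma$
independent of energy for simplicity. If we keep only the terms
$-\mathrm{i}\pi\delta(p^2-m_\pi^2)$ of the propagators, one at a time, we get
\begin{equation}
N_{\rm pole}=-\mathrm{i}\pi\,\tilde\Gamma(\bm q)
\big[x\,D(-x-\kappa^2)+x'D(-x'-\kappa'^2)\big],\qquad
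x=\frac{h'p_3^-}{p_4^-},\quad x'=\frac{h\,p_4^-}{p_3^-},
\label{pole}
\end{equation}
with $h'=m_\pi^2+\kappa'^2$. Comparison with Eq.~(\ref{born}) shows that each
of the two terms is a Born amplitude convoluted with
\begin{equation}
-\frac12\int\frac{d^2k_t}{(2\pi)^2}\,\tilde\Gamma
=\frac{\mathrm{i}}{16\pi^2s_{1k}}\int d^2k_t\,M .
\end{equation}
This is Eq.~(3.1) of Ref.~\cite{LS15}, including its coefficient. In that
paper some arguments of the Born amplitude are in addition held fixed.

We now evaluate the whole of Eq.~(\ref{N}). The function $W$ is analytic off
the real axis and satisfies $W(k^*)=W(k)^*$. For any $k$ one of its two
arguments has a non-positive real part, so that $W=O(|k|^{-4})$ in every
direction. The factor $k\tilde\Gamma$ is analytic in the upper half-plane and
is $o(|k|^2)$. The integrand of Eq.~(\ref{N}) is therefore the boundary value
of a function which is analytic in the first quadrant and is $o(|k|^{-2})$
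there. We rotate the contour to $k=\mathrm{i}w$ and obtain
\begin{equation}
N=-2\,p_3^-p_4^-\int_0^\infty dw\,w\,
\tilde\Gamma(\mathrm{i}p_b^-w,\bm q)\,\mathrm{Re}\,W(\mathrm{i}w).
\label{rotated}
\end{equation}
Together with Eq.~(\ref{real}) this gives our first result,
\begin{equation}
\boxed{\ \mathrm{Im}\,N=0\ }
\label{main1}
\end{equation}
for all momenta and for any energy dependence of the crossing-even $\pi p$
amplitude. For an absorptive profile $N_{\rm pole}$ is purely imaginary, so it
is cancelled completely.

We used only the analyticity, reality and fall-off of $W$. The result
therefore also holds for vertices which do not factorize into
$F(p^2)F(p'^2)$, or whose off-shell dependence varies with $t$, as long as
these three properties are kept.

For the monopole and a Regge pole the integral is elementary. We insert
Eq.~(\ref{partial}) for both lines, put $X=\xi/p_3^-$ and $Y=\xi'/p_4^-$, and
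use
\begin{equation}
\mathrm{Re}\,\frac{X+Y}{(X-\mathrm{i}w)(Y+\mathrm{i}w)}
=\frac{X}{X^2+w^2}+\frac{Y}{Y^2+w^2},\qquad
\int_0^\infty\frac{X\,w^\alpha\,dw}{X^2+w^2}=\frac{\pi X^\alpha}{2\cos(\pi\alpha/2)} .
\end{equation}
With $\alpha$ and $\beta$ taken at $t=-\bm q^2$, we find
\begin{equation}
N=-\frac{\pi\beta}{\cos(\pi\alpha/2)}\Big(\frac{p_b^-}{s_0}\Big)^{\alpha-1}
\mathcal D\mathcal D'\,\frac{X^\alpha+Y^\alpha}{X+Y}
\ \xrightarrow{\ \alpha\to1\ }\
2\beta\,\mathcal D\mathcal D'\,\frac{X\ln X+Y\ln Y}{X+Y},
\label{Nclosed}
\end{equation}
where $\mathcal D'$ acts on $\xi'$ and is built with $\kappa'$. The derivation
applies for $|\alpha|<1$. Since $W=O(|k|^{-6})$ for the monopole, both sides
are analytic for $-1<\mathrm{Re}\,\alpha<5$ and the formula extends to this
range. There is no pole at $\alpha=1$ because $\mathcal D$ annihilates
constants.

The cancellation can be seen directly for $\alpha=1$, $p_3^-=p_4^-$ and
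$\kappa=\kappa'$. With $u=(p_3^-k)^2$ and $F_0=(H-h)/(H+h)$, Eq.~(\ref{N})
becomes
\begin{equation}
N=-\beta\int_0^\infty
\frac{(H-h)^4\,du}{(u-h^2+\mathrm{i}0)(u-H^2+\mathrm{i}0)^2}
=-\beta F_0^2\,(2L-1+r^2).
\label{example}
\end{equation}
The pion pole contributes $+\mathrm{i}\pi\beta F_0^2$ and the pole of the form
factor contributes $-\mathrm{i}\pi\beta F_0^2$. The second term does not become
small when $\Lambda$ is large.

Even signature is essential. If the middle vertex is a photon, the two terms
in Eq.~(\ref{N}) are subtracted, and $\mathrm{Re}\,W$ is replaced by
$\mathrm{i}\,\mathrm{Im}\,W$. The correction is then in phase with the Born
term, as it should be for ordinary shadowing in photoproduction.

\subsection{All orders}

In this subsection we use the monopole form factor. The profiles are real and
square integrable, with $0\le\Gamma_i(\bm x)\le1$, and are otherwise arbitrary.
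We neglect their slow variation with energy inside the loops. They may differ
from each other, as they do for a pair produced away from $y=0$.

The kernel (\ref{g}) depends on the signs of $p^+$ and $p^-$ and on
$x=|p^+p^-|$. We call it $g_T$ for equal signs and $g_S$ for opposite signs,
and define $\hat g(\nu)=\int_0^\infty dx\,x^{\mathrm{i}\nu-1}g(x)$. For
$0<\mathrm{Im}\,\nu<1$ one has
$\int_0^\infty dx\,x^{\mathrm{i}\nu}/(x+\xi)=\mathrm{i}\pi\xi^{\mathrm{i}\nu}/\sinh\pi\nu$.
Applying $\mathcal D$ and continuing to real $\nu$, we get
\begin{equation}
\hat g_S=\frac{\varphi(\nu)}{2\sinh\pi\nu},\qquad
\hat g_T=-e^{-\pi\nu}\hat g_S .
\end{equation}
The second relation follows by rotating $x$ through the upper half-plane to
the negative axis. We have introduced
\begin{equation}
\varphi(\nu)=\mathcal D\,\xi^{\mathrm{i}\nu}=h^{\mathrm{i}\nu}\psi(\nu),\qquad
\psi(\nu)=1-e^{\mathrm{i}\nu L}(1-\mathrm{i}\nu\epsilon).
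\label{phi}
\end{equation}
These are functions of $\kappa^2$, and hence operators in the transverse
plane, with $\varphi(-\nu)=\varphi(\nu)^\dagger$.

As a $2\times2$ matrix in the signs, $g$ has eigenvalues $g_\pm=g_T\pm g_S$,
while the $\Gamma_i$ are multiples of the unit matrix. We find
\begin{equation}
\hat g_\pm(\nu)=\pm e^{-\pi\nu/2}K_\pm,\qquad
\hat g_\pm(-\nu)=e^{\pi\nu/2}K_\pm^\dagger ,
\label{gpm}
\end{equation}
where
\begin{equation}
K_+=\frac{\varphi(\nu)}{2\cosh(\pi\nu/2)},\qquad
K_-=\frac{\varphi(\nu)}{2\sinh(\pi\nu/2)} .
\end{equation}

The longitudinal integrals in Eq.~(\ref{series}) are Mellin convolutions. In
each sector, for positive momenta,
\begin{equation}
\int_0^\infty\frac{dk}{k}\,g(pk)\,\Gamma_2\,g(kp')
=\int\frac{d\nu}{2\pi}\Big(\frac{p}{p'}\Big)^{-\mathrm{i}\nu}
\hat g(\nu)\,\Gamma_2\,\hat g(-\nu).
\end{equation}
The poles of $g_T$ cause no difficulty, since the $\mathrm{i}0$ prescription
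puts all of them on the same side of the contour. Along a longer chain the
arguments $\nu$ and $-\nu$ alternate. By Eq.~(\ref{gpm}), two more collisions
multiply a chain by $\pm\Gamma_1K_\pm\Gamma_2K_\pm^\dagger$. The series is
therefore geometric, with the sum
\begin{equation}
R_\pm=\big(1\mp\Gamma_1K_\pm\Gamma_2K_\pm^\dagger\big)^{-1}.
\end{equation}
The momenta $p_3$ and $-p_4$ have opposite signs, so the required matrix
element is half the difference of the two sectors. This gives our second
result,
\begin{equation}
\boxed{\begin{aligned}
A={}&\int_{-\infty}^{\infty}\!d\nu\,(p_3^-)^{-\mathrm{i}\nu}\sum_\pm
\langle\bm p_{3t}|\,R_\pm\Gamma_1K_\pm\Gamma_2
\Big[e^{-\pi\nu/2}(p_4^+)^{-\mathrm{i}\nu}
-(p_4^-)^{\mathrm{i}\nu}K_\pm^\dagger\Gamma_1\Big]|-\bm p_{4t}\rangle\\
&+(\Gamma_1\leftrightarrow\Gamma_2,\ p^+\leftrightarrow p^-).
\end{aligned}}
\label{main2}
\end{equation}
The first term in the bracket collects the chains with an even number of
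collisions, and the second those with an odd number.

We have to show that this expression exists. From the integral in
Eq.~(\ref{Dop}) and from Eq.~(\ref{phi}), respectively,
\begin{equation}
|\varphi|\le|\nu|\sqrt{1+\nu^2}\,(L-\epsilon),\qquad
|\varphi|\le1+\sqrt{1+\nu^2}.
\label{bounds}
\end{equation}
The quantity $L-\epsilon$ is largest at $\kappa=0$. The second bound gives
$|K_+|\le(1+\nu^2/4)/(1+\pi^2\nu^2/8)$. The first shows that $K_+\to0$ as
$\nu\to0$, uniformly in $\kappa$. Hence $\sup_\nu\|K_+\|<1$. With
$B_\pm=\Gamma_1^{1/2}K_\pm\Gamma_2^{1/2}$ we have
\begin{equation}
R_\pm\Gamma_1=\Gamma_1^{1/2}\big(1\mp B_\pm B_\pm^\dagger\big)^{-1}\Gamma_1^{1/2}.
\end{equation}
Both inverses are bounded uniformly in $\nu$, because
$\|B_+\|\le\|K_+\|$ and $1+B_-B_-^\dagger\ge1$. Every chain begins and ends
with a profile, which turns the plane wave into a normalizable state. In the
Born term the two sectors add up to
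$e^{-\pi\nu/2}(K_++K_-)=\varphi/\sinh\pi\nu$. This term and the remainder both
fall as $e^{-\pi|\nu|}$ times a power. Thus Eq.~(\ref{main2}) is finite for
every $\Lambda>m_\pi$ and every profile, up to and including the black disc.

We turn to the convergence of the series. With $z=\pi|\nu|/2$ one has
$(\sinh z/z)^2\ge1+z^2/3+2z^4/45$, and $1+\nu^2$ exceeds the right-hand side by
less than $0.03$. The first bound (\ref{bounds}) then gives
\begin{equation}
|K_+|\le|K_-|\le\frac{1.02}{\pi}\,(L-\epsilon)\le\chi\equiv
\frac{1.02}{\pi}\Big(\ln\frac{\Lambda^2}{m_\pi^2}-1+\frac{m_\pi^2}{\Lambda^2}\Big).
\label{chi}
\end{equation}
The series (\ref{series}) converges geometrically to Eq.~(\ref{main2}) if
$\chi^2\max\Gamma_1\max\Gamma_2<1$. For $\Lambda\le1$~GeV we have $\chi<0.97$,
so this holds for all profiles. For $\Lambda=1.6$~GeV we have $\chi=1.26$, and
it holds for $\Gamma_i<0.79$. Outside this domain Eq.~(\ref{main2}) is the
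analytic continuation of the sum in the strength of the profiles.

\section{The differential cross section}

For central production at high energy
\begin{equation}
d\sigma=\frac{|\mathcal M|^2}{2^{12}\pi^8s^2}\,
d^2p_{1t}\,d^2p_{3t}\,d^2p_{4t}\,dy_3\,dy_4 .
\end{equation}
We write $\mathcal M=\mathcal M_0+\mathcal M_1+\dots$, where $\mathcal M_n$
contains $n+2$ pion-proton collisions and the full factor $S(b)$.

Consider first the pomeron (\ref{regge}) with any intercept and with
$\alpha'=0$. Each $\tilde\Gamma$ at a physical energy then has the phase
$e^{-\mathrm{i}\pi\Delta/2}$. By Eq.~(\ref{born}), the Fourier transform of
$A_{12}+A_{21}$ with respect to $\bm b$ is $\mathrm{i}e^{-\mathrm{i}\pi\Delta}$
times a real function. By Eqs.~(\ref{A121}) and (\ref{main1}), that of
$A_{121}+A_{212}$ is $e^{-\mathrm{i}\pi\Delta}$ times a real function.
Eq.~(\ref{full}) convolutes both with the Fourier transform of $S(b)$, which
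is real if $S$ is real. Hence
\begin{equation}
\mathrm{Re}\,(\mathcal M_0^*\mathcal M_1)=0
\label{nointerference}
\end{equation}
at every point of the central phase space. The pion-proton correction to
$|\mathcal M|^2$ starts with
$|\mathcal M_1|^2+2\,\mathrm{Re}\,(\mathcal M_0^*\mathcal M_2)$, which is of
second order. In particular, $\mathcal M_1$ cannot shift a zero of
$\mathcal M_0$ produced by $pp$ absorption, the mechanism invoked for the
azimuthal minimum in Ref.~\cite{CMS24}. It can only fill the zero in.

If $S$ is complex, Eq.~(\ref{nointerference}) holds after integration over
$\bm p_{1t}$ at fixed pion momenta. Indeed, this integration gives
$\int d^2b\,|S|^2|A|^2$, and the Fourier transform of $|S|^2$ is real.

For $\alpha'\ne0$ Eq.~(\ref{main1}) is still exact, but the outer vertices no
longer have a common phase. Let $t_1,t_2$ be the momentum transfers in the
Born term and $t',t''$ those at the outer vertices of Eq.~(\ref{A121}). For
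real $S$ the integrand of the interference term is proportional to
\begin{equation}
\sin\Big[\frac{\pi\alpha'}{2}\,(t_1+t_2-t'-t'')\Big].
\label{sine}
\end{equation}
For $\alpha'=0.25$~GeV$^{-2}$ this equals $0.08$ when the combination of
momentum transfers is $0.2$~GeV$^2$. Secondary reggeons also give an
interference, of the order of their ratio to the pomeron. At central rapidity
at the LHC this ratio is $2$--$3\%$. At ISR energies it is not small.

Finally we consider the distribution in $(y_3,y_4)$. At fixed transverse
momenta and profiles, the rapidities enter Eq.~(\ref{main2}) only through
$e^{\pm\mathrm{i}\nu(y_3-y_4)}$. By Eq.~(\ref{Dop}), $K_\pm$ and the
continuations of $K_\pm^\dagger$ are bounded analytic operator functions for
$|\mathrm{Im}\,\nu|<1$, and they vanish exponentially at large
$|\mathrm{Re}\,\nu|$. Since $R_\pm$ are uniformly bounded on the real axis,
they remain analytic and bounded in some strip $|\mathrm{Im}\,\nu|\le\gamma$
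with $\gamma>0$. Shifting the contour gives
\begin{equation}
A=O\big(e^{-\gamma|y_3-y_4|}\big).
\end{equation}
The short-range correlation behind the same-hemisphere emission found in
Ref.~\cite{LS10} is thus present to all orders.

This correlation and the cancellation (\ref{main1}) have the same origin. For
forward protons and $\alpha=1$ the Born amplitude is proportional to
\begin{equation}
\frac{F^2(\hat t)}{1+e^{y_3-y_4}}+\frac{F^2(\hat u)}{1+e^{y_4-y_3}},
\end{equation}
where $\hat t$ and $\hat u$ are the virtualities of the exchanged pion, and
$\hat u\to-\infty$ as $y_3-y_4\to\infty$. For $F=1$ the arc at infinity would
contribute to Eq.~(\ref{rotated}) and would restore the on-shell term. But the
Born amplitude would then be independent of $y_3-y_4$.

\section{Results}

To find the size of the remaining corrections we take the limit of profiles
which are broad compared with the size of the pair. The operators in
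Eq.~(\ref{main2}) then commute, $\kappa$ becomes the pion transverse momentum
$p_t$, and
\begin{equation}
A=\int d^2x\;e^{-\mathrm{i}(\bm p_{3t}+\bm p_{4t})\cdot\bm x}\,
\mathcal A\big(\Gamma_1(\bm x),\Gamma_2(\bm x)\big).
\end{equation}
We put $G=\Gamma_1\Gamma_2$, $k_\pm=|K_\pm|$ and
$\psi=\psi_R+\mathrm{i}\psi_I$. Keeping the part of the integrand which is
even in $\nu$, we obtain the sum of all orders as a single integral:
\begin{align}
\mathcal A=G\int_{-\infty}^\infty d\nu\,\cos[\nu(y_3-y_4)]\,\Big\{&
\mathrm{i}\psi_I\Big[\frac{\coth(\pi\nu/2)}{1+Gk_-^2}
-\frac{\tanh(\pi\nu/2)}{1-Gk_+^2}\Big]\nonumber\\
&-(\Gamma_1+\Gamma_2-G\psi_R)
\Big[\frac{k_+^2}{1-Gk_+^2}+\frac{k_-^2}{1+Gk_-^2}\Big]\Big\}.
\label{local}
\end{align}
At $y_3=y_4$ the Born term is $\mathcal A_0=-2\mathrm{i}GF_0^2$, and
\begin{equation}
\mathcal A/\mathcal A_0=1-\mathrm{i}c_1(\Gamma_1+\Gamma_2)
-(c_2-\mathrm{i}c_3)\,\Gamma_1\Gamma_2+O(\Gamma^3).
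\label{ratio}
\end{equation}
The on-shell approximation (\ref{pole}) gives $1-(\Gamma_1+\Gamma_2)/2$
instead. The coefficients are
\begin{equation}
2F_0^2\,(c_1,\,c_2,\,c_3)=\int d\nu\,|\psi|^2
\left(\frac{\cosh\pi\nu}{\sinh^2\pi\nu},\
-\psi_I\,\frac{2+\sinh^2\pi\nu}{\sinh^3\pi\nu},\
\psi_R\,\frac{\cosh\pi\nu}{\sinh^2\pi\nu}\right).
\end{equation}
The two hyperbolic weights are $-\pi^{-1}d/d\nu$ and $\pi^{-2}d^2/d\nu^2$ of
$1/\sinh\pi\nu$. We integrate by parts and use
$\int d\nu\,\sin(\ell\nu)/\sinh\pi\nu=\tanh(\ell/2)$ and its derivatives in
$\ell$. With $U(\ell)=\ell\tanh(\ell/2)$, $V(\ell)=\ell^2\tanh(\ell/2)$ and
$\partial=d/d\ell$, the result is
\begin{align}
c_1&=\frac1\pi\Big(L-\frac{1-r^2}{2}\Big),\nonumber\\
c_2&=\frac{(1-\epsilon\partial)^2V\big|_{2L}
-(2-\epsilon^2\partial^2)(1-\epsilon\partial)V\big|_{L}}{2\pi^2F_0^2},
\label{coeffs}\\
c_3&=\frac{2\epsilon^2+(4-\epsilon^2\partial^2)(1-\epsilon\partial)U\big|_{L}
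-(1-\epsilon\partial)^2U\big|_{2L}}{2\pi F_0^2}.\nonumber
\end{align}
The value of $c_1$ agrees with Eq.~(\ref{example}), which was obtained without
the Mellin transform.

For forward protons and $S=1$, the integrals over $\bm b$ and $\bm x$ replace
each $\Gamma_i$ shown in Eq.~(\ref{ratio}) by
\begin{equation}
\bar\Gamma=\frac{\int d^2x\,\Gamma^2}{\int d^2x\,\Gamma}
=\frac{\sigma_{tot}^{\pi p}}{8\pi B_{eff}},
\end{equation}
where the last form holds for an exponential diffraction peak of slope
$B_{eff}$. At $\sqrt s=13$~TeV and central rapidity a typical subenergy is
$s_{ik}=5200$~GeV$^2$. The pomeron parameters of Refs.~\cite{DL92,LS15} are
$13.63$~mb, $\Delta=0.0808$, $B_0=5.5$~GeV$^{-2}$ and
$\alpha'=0.25$~GeV$^{-2}$. They give $\sigma^{\pi p}_{tot}=27$~mb and
$B_{eff}=9.8$~GeV$^{-2}$, so that $\Gamma(0)=0.57$ and $\bar\Gamma=0.28$.

\begin{table}[h]
\caption{The coefficients (\ref{coeffs}), and the factor
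$|\mathcal A/\mathcal A_0|^2$ by which $\pi p$ rescattering multiplies the
cross section, for broad profiles, $y_3=y_4$ and $\bar\Gamma=0.28$. The values
of $p_t$ correspond to $\Lambda=1$~GeV.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r$ & $p_t$ (GeV) & $c_1$ & $c_2$ & $c_3$ & Eq.~(\ref{ratio}) & on-shell approximation\\
\hline
$1/25$ & 0.15 & 0.866 & 0.840 & 0.909 & 1.04 & 0.52\\
$1/9$  & 0.32 & 0.542 & 0.524 & 0.455 & 0.99 & 0.52\\
$1/4$  & 0.55 & 0.292 & 0.262 & 0.107 & 0.98 & 0.52\\
\hline
\end{tabular}
\end{table}

The outcome is shown in Table~\ref{tab}. For $\Gamma_i=0.28$ the parameter
$Gk_\pm^2$, which controls the omitted terms, is below $0.05$ in all three rows
by Eq.~(\ref{chi}). The last column reproduces the factor of about two found
in Ref.~\cite{LS15}. In the complete amplitude the one-loop term has a
comparable size, but it enters in quadrature, and its square is largely
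compensated by the two-loop term $c_2$. Rescattering mainly changes the phase
of the amplitude.

The real profile is not much broader than the pair, so the table is only an
estimate for the physical reaction. Eqs.~(\ref{main1}), (\ref{main2}) and
(\ref{nointerference}) do not rely on this limit. At fixed form factor we
expect the integrated cross sections at the LHC to lie close to those with $pp$
absorption alone, that is, at about twice the values of Ref.~\cite{LS15}.

\section{Outlook}

We have not integrated the amplitude over experimental acceptances. At one
loop this requires only the replacement of Eq.~(\ref{pole}) by
Eq.~(\ref{Nclosed}), with no additional longitudinal integration. The most
interesting region is the neighbourhood of the azimuthal minimum, where
$\mathcal M_0$ is small and $|\mathcal M_1|^2$ need not be a small correction.
Form factor parameters which were fitted with on-shell $\pi p$ absorption
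should be determined again.

Our statements concern the diagrams of the pion exchange model. We have not
included direct production of resonances, reggeization of the exchanged pion,
diagrams with multi-pomeron vertices, or the pion-pion interaction (c). The
last of these is needed for the mass spectrum below about $1$~GeV.

\section{Conclusions}

We have extended the Born amplitude for exclusive $\pi^+\pi^-$ production to
all orders in the pion-proton interaction, with proton-proton absorption
included in the eikonal form.

At one loop, analyticity, crossing symmetry and the fall-off of the form
factor make the longitudinal integral real. The on-shell term, which was
thought to halve the cross section, is cancelled. A first-order correction can
arise only from differences between the phases of the elastic amplitudes
involved, and these are small at the LHC.

For the monopole form factor and absorptive, energy-independent profiles the
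whole series is given by Eq.~(\ref{main2}). The sum is finite up to the black
disc limit and keeps the two pions close in rapidity. For broad profiles it
reduces to a single integral, and at typical pion momenta the cross section
changes by only a few percent. This supports the omission of $\pi p$ absorption
in Ref.~\cite{HKR14}, without any assumption about the size of the produced
mesons, and supplies the corrections to that approximation.

\end{document}
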